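\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\ML}{\mathsf{ML}}
\newcommand{\sko}{\mathsf{Skvo}}
\newcommand{\ipc}{\mathsf{IPC}}
\newcommand{\TLP}{\mathsf{TLP}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Ru}{\mathcal{R}}
\newcommand{\all}{\mathsf{all}}
\newcommand{\few}{\mathsf{few}}
\newcommand{\none}{\mathsf{none}}
\newcommand{\tp}{\mathrm{tp}}

\title{Medvedev logic is undecidable with one disjunction,\\ and on Yankov formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Medvedev's logic is $\Pi^0_1$-complete already on formulas built from implications, one disjunction and one negation. This is optimal, since without disjunction, or without negation, the logic agrees with intuitionistic logic. We also prove that it is undecidable whether a finite rooted poset is a frame for Medvedev's logic, even for posets of depth at most $8$ with two maximal points; the number of maximal points is optimal. Both undecidability results hold for Skvortsov's logic as well. Finally, every generalized Medvedev logic is $\Pi^0_1$-complete. The results on finite frames and on generalized logics answer questions of Almeida and Knudstorp.
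\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Medvedev's logic $\ML$ was recently shown to be undecidable by Almeida and Knudstorp \cite{AK} and, independently, by Pawlowski \cite{Paw}. Both proofs encode periodic tilings, and both depend on choosing carefully which disjunctions a formula should control. The number of these disjunctions grows with the tile set.

We show that undecidability holds at both extremes of this choice. It holds for formulas with a single disjunction. It also holds for Yankov formulas, which control every disjunction of a finite algebra. The same encoding of tilings then gives undecidability for the whole family of generalized Medvedev logics.

Section \ref{sec:history} reviews earlier work and Section \ref{sec:main} states the results. Section \ref{sec:prelim} fixes notation, and Section \ref{sec:structures} recasts tilings as three-sorted structures. Sections \ref{sec:one}, \ref{sec:frames} and \ref{sec:general} prove the three main theorems and are independent of each other. Section \ref{sec:open} lists open problems, and Section \ref{sec:method} records where the ideas come from.

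\subsection{Brief history of the problem}\label{sec:history}

For a nonempty set $I$, let $M_I=(\mathcal P(I)\setminus\{\varnothing\},\supseteq)$. Medvedev's logic \cite{Med} is the logic of the posets $M_I$ with $I$ finite. Skvortsov's logic $\sko\subseteq\ML$ is the logic of all the $M_I$. The former is co-r.e.\ and not finitely axiomatizable \cite{MSS}, and the latter is r.e.\ \cite{Skv}. In \cite{AK} both are proved undecidable, and they are separated. Undecidability has since been transferred to the logic $\mathsf{Cheq}$ by Xiao \cite{XiaoCheq}, and to the logic of cross-polytopes and an interval of logics below $\ML$ by Ji and Xiao \cite{JX}.

On the other hand, Szatkowski \cite{Sza} showed that $\ML$ and $\ipc$ have the same disjunction-free theorems. This suggests a first question.

\begin{problem}[Few disjunctions]\label{prob:one}
Does $\ML$ become decidable when the number of disjunctions is bounded? If not, what is the least bound for which it is undecidable?
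\end{problem}

Two more questions are raised in \cite[Sec.~6.1]{AK}. Write $\J(P)$ for the Yankov formula of a finite rooted poset $P$, and $Y_L$ for the logic axiomatized over $\ipc$ by the Yankov formulas in $L$. The reduction of \cite{AK} uses partial maps out of $M_I$. Yankov formulas require total maps, and this case is left open there.

\begin{problem}[Finite frames]\label{prob:frames}
Can one decide whether a finite poset is a p-morphic image of a finite $M_I$? Is $Y_\ML$ decidable? Does it coincide with $\sko$ or with $Y_\sko$?
\end{problem}

For a finite poset $F$ with a top and at least two points, let $F^{n-}$ be the power $F^n$ without its top, and let $\TLP_F$ be the logic of the posets $F^{n-}$, $n\geq1$. The two-element chain gives $\ML$. Xiao \cite{XiaoGen} introduced these \emph{generalized Medvedev logics}, for rooted $F$, and proved that none is finitely axiomatizable.

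\begin{problem}[Generalized Medvedev logics]\label{prob:general}
Is any of the logics $\TLP_F$ decidable?
\end{problem}

\subsection{Main results and consequences}\label{sec:main}

Our central result settles Problem \ref{prob:one}. A formula is \emph{implicational} if it is built from variables by $\to$ alone. Below, $o,u,v,w$ are variables.

\begin{theorem}[One disjunction]\label{thm:one}
From a tile set $\W$ one can compute an implicational formula $\psi_\W$ such that
\[
\varphi_\W:=\neg o\to\bigl((w\to u\vee v)\to\psi_\W\bigr)
\]
lies outside $\ML$ if and only if $\W$ tiles the plane periodically, and outside $\sko$ if and only if $\W$ tiles the plane. Hence, on formulas of this shape, $\ML$ is $\Pi^0_1$-complete and $\sko$ is $\Sigma^0_1$-complete.
\end{theorem}

Neither the disjunction nor the negation can be dropped. For the disjunction this is Szatkowski's theorem. A non-theorem of $\ipc$ without $\neg$ and $\bot$ has a finite rooted countermodel, which remains a countermodel when we add a top forcing all variables. Every finite rooted poset with a top is an $\ML$-frame \cite[Lem.~4]{MSS}. So in both fragments $\ML$ and $\sko$ agree with $\ipc$, and are decidable.

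The next theorem answers Problem \ref{prob:frames}. The \emph{depth} of a poset is the largest size of a chain in it.

\begin{theorem}[Finite frames]\label{thm:frames}
From a tile set $\W$ one can compute a finite set $\mathcal F_\W$ of finite rooted posets, each of depth at most $8$ and with exactly two maximal points, such that:
\begin{enumerate}[label=(\roman*)]
\item $\W$ tiles the plane periodically if and only if $\mathcal F_\W$ contains an $\ML$-frame;
\item $\W$ tiles the plane if and only if $\mathcal F_\W$ contains a $\sko$-frame.
\end{enumerate}
Hence both logics are undecidable on the Yankov formulas of such posets.
\end{theorem}

By the lemma of \cite{MSS} just quoted, the problem is trivial for one maximal point.

\begin{corollary}
Neither $Y_\ML$ nor the extension $\ML+\mathsf{bd}_8$ of $\ML$ by the axiom of depth at most $8$ is recursively axiomatizable. Moreover $Y_\ML\not\subseteq\sko$, so $Y_\ML$ differs from $\sko$ and from $Y_\sko$.
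\end{corollary}
\begin{proof}
Let $L$ be either of the first two logics. By Proposition \ref{prop:yankov} below, $L$ contains all $\J(P)$ with $P\in\mathcal F_\W$ exactly when $\W$ has no periodic tiling. So $L$ is not r.e. If $\W$ tiles the plane, but not periodically, then some $P\in\mathcal F_\W$ validates $\sko$ but not $\ML$, and $\J(P)\in Y_\ML\setminus\sko$.
\end{proof}

\begin{corollary}
Every logic between $\sko$ and $\ML$ is undecidable on formulas with one disjunction, and has an undecidable set of finite frames.
\end{corollary}
\begin{proof}
Either decision procedure would separate the tile sets with a periodic tiling from those with no tiling, contrary to Theorem \ref{thm:tiling} below.
\end{proof}

Finally, Problem \ref{prob:general} has a negative answer.

\begin{theorem}[Generalized Medvedev logics]\label{thm:general}
For every finite poset $F$ with a top and at least two points, $\TLP_F$ is $\Pi^0_1$-complete, and every logic between $\TLP_F$ and $\ML$ is $\Pi^0_1$-hard.
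\end{theorem}

\section{Preliminaries}\label{sec:prelim}

\subsection{Posets and Yankov formulas}

We use \cite{CZ} as a general reference. If $x\leq y$, we call $y$ a \emph{successor} of $x$ and say that $x$ \emph{sees} $y$. A \emph{p-morphism} is an order-preserving map $g$ satisfying the \emph{back condition}: every successor of $g(x)$ is the image of a successor of $x$. An \emph{image} always means an image under a surjective p-morphism. Validity passes to images and to upsets.

\begin{proposition}[Yankov formulas; see {\cite[Ch.~9]{CZ}}]\label{prop:yankov}
From a finite rooted poset $P$ one can compute a formula $\J(P)$ with the following properties. A superintuitionistic logic $L$ contains $\J(P)$ if and only if $P$ is not an $L$-frame. A poset refutes $\J(P)$ if and only if $P$ is an image of one of its upsets.
\end{proposition}

The principal upsets of $M_I$ are the posets $M_A$ with $A\subseteq I$. Therefore a finite rooted poset is a $\sko$-frame exactly when it is an image of some $M_I$, and an $\ML$-frame exactly when $I$ can be taken finite.

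\subsection{Clauses}

Say that a point of a Kripke model \emph{has} $\varphi$ if it does \emph{not} force $\varphi$. In $M_I$, having a formula is inherited by supersets. By convention, the empty set has nothing.

For a variable $p$ and a finite set $Z$ of variables, let $p\setminus Z$ be the formula $\bigwedge Z\to p$. A point has $p\setminus Z$ if and only if one of its successors has $p$ and has no member of $Z$.

\begin{definition}[Clauses and solutions]
The \emph{clause} $\varphi_1,\dots,\varphi_k\Rightarrow\psi_1,\dots,\psi_l$ is the formula
\[
\psi_1\wedge\dots\wedge\psi_l\to\varphi_1\vee\dots\vee\varphi_k,
\]
where the empty disjunction is $\bot$. It is forced throughout a model exactly when every point having all the $\varphi_i$ has some $\psi_j$.

Fix a variable $r$. A \emph{solution} of a finite set $\Gamma$ of clauses on a rooted poset is a valuation under which all clauses are forced everywhere and the root has $r$. We put $[\Gamma]:=\bigwedge\Gamma\to r$.
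\end{definition}

A poset refutes $[\Gamma]$ if and only if $\Gamma$ has a solution on one of its principal upsets. Thus $[\Gamma]\notin\sko$ means that $\Gamma$ has a solution on some $M_I$, and $[\Gamma]\notin\ML$ that it has one with $I$ finite.

\begin{definition}[Sorts]
Let $\Sigma$ be a finite set of \emph{sorts}, with a variable $s_\alpha$ for each $\alpha\in\Sigma$. For $\Theta\subseteq\Sigma$, the phrase \emph{$p$ is supported on $\Theta$} denotes the clause $p\Rightarrow p\setminus\{s_\beta:\beta\notin\Theta\}$. The \emph{sort clauses} are ${}\Rightarrow(s_\alpha)_{\alpha\in\Sigma}$ and, for each $\alpha$, that $s_\alpha$ is supported on $\{\alpha\}$.
\end{definition}

\begin{lemma}[Sort lemma]\label{lem:sorts}
Suppose the sort clauses hold throughout a model in which every point sees a maximal point.
\begin{enumerate}[label=(\roman*)]
\item Each maximal point has $s_\alpha$ for exactly one $\alpha$, called its sort.
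\item If $p$ is supported on $\Theta$, every point having $p$ has a successor which has $p$ and sees only maximal points with sorts in $\Theta$.
\item A point has $s_\alpha$ if and only if it sees a maximal point of sort $\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
A maximal point has some $s_\alpha$. Being its own only successor, it has no other. Part (ii) follows by persistence, and (iii) follows from (ii) with $p=s_\alpha$.
\end{proof}

On $M_I$ this partitions $I$ into sets $I_\alpha$. If $p$ is supported on $\Theta$, then $A$ has $p$ if and only if $A\cap\bigcup_{\alpha\in\Theta}I_\alpha$ has $p$. We use this without further comment.

\subsection{Tiling problems}

A \emph{tile set} $\W$ is a finite nonempty set of quadruples of colours $t=(t_E,t_W,t_N,t_S)$. For $G=\mathbb Z$ or $G=\mathbb Z_n$, a \emph{tiling} is a map $\tau\colon G^2\to\W$ with $\tau(x,y)_E=\tau(x+1,y)_W$ and $\tau(x,y)_N=\tau(x,y+1)_S$. We say that $\W$ \emph{tiles the plane} if there is a tiling of $\mathbb Z^2$, and does so \emph{periodically} if there is a tiling of some $\mathbb Z_n^2$. Repeating the period, we may assume $n\geq3$.

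\begin{theorem}[Berger \cite{Ber}; Gurevich and Koryakov \cite{GK}]\label{thm:tiling}
Tiling the plane is $\Pi^0_1$-complete, and tiling it periodically is $\Sigma^0_1$-complete. The tile sets with a periodic tiling are recursively inseparable from those with no tiling.
\end{theorem}

\section{The three-sorted structure of a tiling}\label{sec:structures}

We describe a tiling by columns, rows, and auxiliary elements that compare neighbours. No condition will mention two elements of the same sort.

Fix $\W$, and let $\mathrm{Col}$ be its set of colours. Define three sets of \emph{labels}, regarded as disjoint:
\[
C_{12}=\W,\qquad C_{13}=\mathrm{Col}\times\mathcal P(\{E,W\}),\qquad C_{23}=\mathrm{Col}\times\mathcal P(\{N,S\}).
\]
Double indices on labels and label sets are unordered. A \emph{triangle} is a triple $\delta=(\delta_{12},\delta_{13},\delta_{23})$ with $\delta_{ij}\in C_{ij}$. The triangle $(t,(\gamma,H),(\eta,V))$ is \emph{legal} if
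\[
t_D=\eta\ \text{ for all }D\in H,\qquad t_D=\gamma\ \text{ for all }D\in V.
\]
There are four \emph{demands} $(i,j,K)$, in which $K\subseteq C_{ij}$:
\begin{gather*}
(1,3,\{(\gamma,H):E\in H\}),\qquad(3,1,\{(\gamma,H):W\in H\}),\\
(2,3,\{(\eta,V):N\in V\}),\qquad(3,2,\{(\eta,V):S\in V\}).
\end{gather*}

\begin{definition}[$\W$-structure]
A \emph{$\W$-structure} consists of disjoint nonempty sets $X_1,X_2,X_3$ and labels $\lambda(x,y)=\lambda(y,x)\in C_{ij}$, for $x\in X_i$, $y\in X_j$ and $i\ne j$, such that:
\begin{enumerate}[label=(\roman*)]
\item the labels of every triple in $X_1\times X_2\times X_3$ form a legal triangle;
\item for each demand $(i,j,K)$ and each $x\in X_i$ there is $y\in X_j$ with $\lambda(x,y)\in K$.
\end{enumerate}
\end{definition}

\begin{lemma}[Structures and tilings]\label{lem:grid}
$\W$ tiles the plane if and only if there is a $\W$-structure, and periodically if and only if there is a finite one. In both cases we may require $|X_i|\geq3$ for all $i$.
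\end{lemma}
\begin{proof}
Given $\tau\colon G^2\to\W$, let each $X_i$ be a copy of $G$. For $(x,y,z)\in X_1\times X_2\times X_3$ put
\[
\lambda(x,y)=\tau(x,y),\qquad\lambda(x,z)=(\tau(x,z)_N,H),\qquad\lambda(y,z)=(\tau(z,y)_E,V).
\]
Here $E\in H$ iff $x=z$, $W\in H$ iff $x=z+1$, $N\in V$ iff $y=z$, and $S\in V$ iff $y=z+1$. The matching conditions give legality, and the demands are clearly met.

Conversely, take a $\W$-structure. For $x\in X_1$, the first two demands give $z\in X_3$ and $x^+\in X_1$ such that $E$ occurs in $\lambda(x,z)$ and $W$ occurs in $\lambda(x^+,z)$. For every $y\in X_2$, both $\lambda(x,y)_E$ and $\lambda(x^+,y)_W$ then equal the colour in $\lambda(y,z)$. Likewise each $y\in X_2$ has a $y^+$ with $\lambda(x,y)_N=\lambda(x,y^+)_S$ for all $x$. Iterating $x\mapsto x^+$ and $y\mapsto y^+$ tiles $\mathbb N^2$, and hence the plane by compactness. In a finite structure both maps have a cycle, which gives a periodic tiling.
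\end{proof}

\section{Undecidability with one disjunction}\label{sec:one}

We construct a set $\Gamma_1$ of clauses, only one of which contains a disjunction, such that
\begin{equation}\label{eq:key}\tag{$\dagger$}
\text{there is a (finite) $\W$-structure}\iff\Gamma_1\text{ has a solution on some (finite) }M_I.
\end{equation}

\subsection{Roles and rules}

A disjunction lets us say something about the union of two sets. We need $21$ statements of this kind. They will share one disjunction, and the sorts present in a union will determine which statement applies to it.

Let $\Delta_0$ be the set of legal triangles. For a demand $d=(i,j,K)$, let $\Delta_d=\{\delta\in\Delta_0:\delta_{ij}\in K\}$. We use the following variables, called \emph{roles}. Each role $a$ comes with a set $D(a)\subseteq\{1,2,3\}$ and a side.

\begin{center}
\begin{tabular}{@{}llll@{}}
\toprule
Role $a$ & $D(a)$ & Side & Intended content\\
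\midrule
$e_1$ & $\{1\}$ & left & an element of $X_1$\\
$e_i$, $i=2,3$ & $\{i\}$ & right & an element of $X_i$\\
$e_{12}$ & $\{1,2\}$ & left & a pair\\
$q_d$, $d$ a demand or $0$ & $\{1,2,3\}$ & left & a triple with triangle in $\Delta_d$\\
$z_d$, $d=(i,j,K)$ a demand & $\{1,2,3\}\setminus\{i\}$ & opposite to $e_i$ & a supply of witnesses\\
$k_i$, $i=1,2,3$ & $\varnothing$ & right & a key for projecting to $X_i$\\
\bottomrule
\end{tabular}
\end{center}

The set $\Ru$ consists of the following \emph{rules}, each with two premises and a conclusion:
\[
e_1+e_2\rhd e_{12},\qquad e_{12}+e_3\rhd q_0,\qquad e_i+z_d\rhd q_d,\qquad q_d+k_i\rhd e_i.
\]
In the third scheme $d=(i,j,K)$ is a demand. In the fourth, $d$ is a demand or $0$, and $i$ is arbitrary. Every rule has one left and one right premise. We take $\Sigma=\{1,2,3\}\cup\Ru$ as the set of sorts, and put
\[
\sigma(a):=D(a)\cup\{\rho\in\Ru: a\text{ does not occur in }\rho\}.
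\]

\begin{lemma}[Isolation lemma]\label{lem:isolation}
Let $\rho$ be the rule $a+a'\rhd a''$. A role $b$ satisfies $\sigma(b)\subseteq\sigma(a)\cup\sigma(a')$ if and only if $b\in\{a,a',a''\}$.
\end{lemma}
\begin{proof}
By inspection, $\rho$ is the only rule in which both $a$ and $a'$ occur. Hence
\[
\sigma(a)\cup\sigma(a')=D(a)\cup D(a')\cup(\Ru\setminus\{\rho\}).
\]
Now $\rho\notin\sigma(b)$ exactly when $b\in\{a,a',a''\}$, and every rule satisfies $D(a'')\subseteq D(a)\cup D(a')$.
\end{proof}

\begin{definition}[The clauses $\Gamma_1$]
Take a variable $p_c$ for each label $c$, variables $u,v,w$, and a variable $w_{aa'}$ for each left role $a$ and right role $a'$. The set $\Gamma_1$ contains the sort clauses and the following.
\begin{enumerate}[label=(A\arabic*)]
\item For $c\in C_{ij}$, $p_c$ is supported on $\{i,j\}$. For each role $a$: $a$ is supported on $\sigma(a)$; $a\Rightarrow s_\alpha$ for each $\alpha\in\sigma(a)$; and $r\Rightarrow a$.
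\item For $d$ a demand or $0$: $q_d\Rightarrow(p_c)_{c\in C_{ij}}$ for each $i<j$, and
\[
q_d\Rightarrow\bigl(q_d\setminus\{p_c:c\text{ does not occur in }\delta\}\bigr)_{\delta\in\Delta_d}.
\]
\item $a\Rightarrow u$ for left $a$; \ $a'\Rightarrow v$ for right $a'$; \ $u,v\Rightarrow w$; \ and $w\Rightarrow(w_{aa'})_{a,a'}$.
\item $w_{aa'}\Rightarrow a$ and $w_{aa'}\Rightarrow a'$. If $a,a'$ are, in some order, the premises of a rule with conclusion $a''$, then also $w_{aa'}\Rightarrow a''$.
\end{enumerate}
\end{definition}

\subsection{Tiling \texorpdfstring{$\Rightarrow$}{implies} solution}

\begin{proposition}[Structures give solutions]\label{prop:oneforward}
If $(X_1,X_2,X_3,\lambda)$ is a $\W$-structure with all $|X_i|\geq3$, then $\Gamma_1$ has a solution on $M_I$, where $I=X_1\sqcup X_2\sqcup X_3\sqcup\Ru$.
\end{proposition}
\begin{proof}
Put $I_i=X_i$ and $I_\rho=\{\rho\}$. Say that $A\subseteq I$ \emph{covers} $x\in X_i$ if $X_i\setminus\{x\}\subseteq A$. Let $A$ have $s_\alpha$ if it meets $I_\alpha$, have $p_c$ if it covers two elements whose label is $c$, and have $r$ if $A=I$. Let $A$ have the role $a$ if $\sigma(a)\cap\Ru\subseteq A$ and:
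\begin{itemize}
\item for $a=q_d$, $A$ covers the members of a triple whose triangle is in $\Delta_d$;
\item for $a=z_d$, $A$ contains $X_j$ for each $j\in D(a)$;
\item for the other roles, $A$ covers an element of $X_j$ for each $j\in D(a)$.
\end{itemize}
Finally, let $A$ have $u$ if it has a left role, $v$ if it has a right role, $w$ if it has both $u$ and $v$, and $w_{aa'}$ if it has both $a$ and $a'$. All these conditions pass to supersets, so they define a valuation.

The sort clauses, (A1) and (A3) are immediate. Clauses (A2) hold because $X_i\setminus\{x\}$ covers $x$ and nothing else. For (A4), let $A$ have both premises of a rule with conclusion $a''$. Lemma \ref{lem:isolation} gives $\sigma(a'')\cap\Ru\subseteq A$. For the rule $e_i+z_d\rhd q_d$, the set $A$ covers some $x\in X_i$ and all elements of the other two sorts, so the demand $d$ supplies the required triple. For the other rules the covering condition is immediate.
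\end{proof}

\subsection{Solution \texorpdfstring{$\Rightarrow$}{implies} tiling}

Fix a solution of $\Gamma_1$ on $M_I$. An \emph{$a$-set} is a subset of $\bigcup_{\alpha\in\sigma(a)}I_\alpha$ which has the role $a$. By (A1), every set having $a$ contains an $a$-set, and $a$-sets exist for all roles $a$.

\begin{lemma}[One disjunction enforces every rule]\label{lem:rules}
For each rule $a+a'\rhd a''$, the union of an $a$-set and an $a'$-set has $a''$.
\end{lemma}
\begin{proof}
By (A3), the union has $u$ and $v$, hence $w$, hence some $w_{bb'}$. So it has $b$ and $b'$, and by (A1) it meets $I_\alpha$ for all $\alpha\in\sigma(b)\cup\sigma(b')$. By Lemma \ref{lem:isolation}, the two distinct roles $b,b'$ lie in $\{a,a',a''\}$. Either one of them is $a''$, or they are the two premises and (A4) applies.
\end{proof}

An \emph{$i$-piece} is a set $A\cap I_i$, where $A$ is an $e_i$-set. For an $i$-piece $x$ and a $j$-piece $y$ with $i\neq j$, let
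\[
\Lambda(x,y):=\{c\in C_{ij}:x\cup y\text{ has }p_c\}.
\]
This finite set can only decrease when the pieces shrink.

\begin{lemma}[Refinement lemma]\label{lem:refine}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Given an $i$-piece $x_i$ for each $i$, there are $i$-pieces $x_i'\subseteq x_i$ and a legal triangle $\delta$ with
\[
\Lambda(x_i',x_j')\subseteq\{\delta_{ij}\}\subseteq\Lambda(x_i,x_j)\qquad\text{for all }i<j.
\]
\item Given a demand $(i,j,K)$ and an $i$-piece $x$, there are an $i$-piece $x'\subseteq x$ and a $j$-piece $y$ with $\Lambda(x',y)\subseteq K$.
\end{enumerate}
\end{lemma}
\begin{proof}
First let $B$ be any set having $q_d$. By (A2) there are a $q_d$-set $B'\subseteq B$ and $\delta\in\Delta_d$ such that $B'$ has $p_c$ exactly for the three labels $c$ in $\delta$. In particular $B\cap(I_i\cup I_j)$ has $p_{\delta_{ij}}$. By Lemma \ref{lem:rules}, the union of $B'$ with a $k_i$-set contains an $e_i$-set. Since $k_i$-sets are disjoint from $I_i$, the set $B'\cap I_i$ contains an $i$-piece $x_i'$. These pieces satisfy $\Lambda(x_i',x_j')\subseteq\{\delta_{ij}\}$.

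For (i), choose $e_i$-sets $A_i$ with $A_i\cap I_i=x_i$, and let $B=A_1\cup A_2\cup A_3$. Then $B\cap I_i=x_i$, and $B$ has $q_0$ by two uses of Lemma \ref{lem:rules}. The first paragraph now gives the claim.

For (ii), call the demand $d$. Let $B$ be the union of a $z_d$-set and an $e_i$-set with piece $x$. Then $B$ has $q_d$ and $B\cap I_i=x$. Take $x'=x_i'$ and $y=x_j'$.
\end{proof}

\begin{proposition}[Solutions give structures]\label{prop:oneback}
There is a $\W$-structure, and a finite one if $I$ is finite.
\end{proposition}
\begin{proof}
We introduce \emph{names} in $\omega$ stages. A name of sort $i$ holds an $i$-piece, which may shrink at later stages. Start with one name of each sort. At each stage perform one of two tasks:
\begin{itemize}
\item shrink the pieces of three names of sorts $1,2,3$ by Lemma \ref{lem:refine}(i);
\item for a demand $(i,j,K)$ and a name of sort $i$, shrink its piece by Lemma \ref{lem:refine}(ii), and introduce a new name holding $y$.
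\end{itemize}
Dovetail so that every task concerning introduced names is performed infinitely often. Let $X_i$ be the set of all names of sort $i$.

For two names of different sorts, the value of $\Lambda$ on their pieces is eventually constant. Take names of sorts $1,2,3$, and a stage at which their task is performed after all three values have stabilized. The inclusions in Lemma \ref{lem:refine}(i) show that these values are singletons whose members form a legal triangle. Every pair belongs to such a triple, so this defines $\lambda$. The demands are met by the tasks of the second kind, since $\Lambda$ only decreases.

If $I$ is finite, the piece held by each name is eventually constant, and $\lambda$ depends only on these final pieces. Keeping one name for each final piece gives a finite $\W$-structure.
\end{proof}

Together with Lemma \ref{lem:grid}, the two propositions establish \eqref{eq:key}.

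\begin{proof}[Proof of Theorem \ref{thm:one}]
By \eqref{eq:key} and Lemma \ref{lem:grid}, both equivalences hold with $[\Gamma_1]$ in place of $\varphi_\W$. The only disjunction in $\Gamma_1$ is in the clause $u,v\Rightarrow w$, which is the formula $w\to u\vee v$. The only $\bot$ is in the clause ${}\Rightarrow(s_\alpha)_\alpha$. Replace it by a fresh variable $o$. After currying conjunctions, the clauses other than $w\to u\vee v$ become implicational formulas $\theta_1,\dots,\theta_n$. Put
\[
\psi_\W:=\theta_1\to(\theta_2\to\cdots(\theta_n\to r)\cdots).
\]
Then $[\Gamma_1]$ implies $\varphi_\W$ in $\ipc$, because $\neg o$ implies $o\leftrightarrow\bot$. Conversely, substituting $\bot$ for $o$ turns $\varphi_\W$ into an equivalent of $[\Gamma_1]$. So the two formulas belong to the same logics. Completeness follows from Theorem \ref{thm:tiling}, since $\ML$ is co-r.e.\ and $\sko$ is r.e.
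\end{proof}

\section{Undecidability of the finite frames}\label{sec:frames}

In Proposition \ref{prop:oneforward} an element is represented by the complement of a singleton. The union of two such sets of the same sort is the whole sort. This makes it possible to collapse $M_I$ to a poset of bounded depth, and then to one whose size does not depend on the period of the tiling. We no longer need to count disjunctions, so we use simpler clauses.

\begin{definition}[The clauses $\Gamma_2$]
Let $\Sigma=\{1,2,3\}$. Take variables $p_c$ for the labels, and a set $\Phi=\{f_1,f_2,f_3\}$ of three more variables. The set $\Gamma_2$ contains the sort clauses and the following.
\begin{enumerate}[label=(B\arabic*)]
\item $f_i$ is supported on $\{i\}$, and $p_c$ on $\{i,j\}$ for $c\in C_{ij}$.
\item $p_c,p_{c'}\Rightarrow f_1,f_2,f_3$ for distinct $c,c'\in C_{ij}$.
\item $p_c,p_{c'}\Rightarrow f_1,f_2,f_3,(p_{c''})_{c''}$ for $\{i,j,k\}=\{1,2,3\}$, $c\in C_{ij}$ and $c'\in C_{jk}$. Here $c''$ ranges over the labels in $C_{ik}$ completing $c,c'$ to a legal triangle.
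\item $p_c,f_j\Rightarrow(p_{c'}\setminus\Phi)_{c'\in K}$ for each demand $(i,j,K)$, each $k\neq i$ and each $c\in C_{ik}$.
\item $r\Rightarrow f_i$ for each $i$, and $r\Rightarrow(p_c\setminus\Phi)_{c\in C_{12}}$.
\end{enumerate}
\end{definition}

If $\Gamma_2$ has $\ell$ variables, put $n_0=0$ and $n_{k+1}=2^{\ell+n_k}$.

\subsection{Tiling \texorpdfstring{$\Rightarrow$}{implies} small image}

\begin{proposition}[Structures give small images]\label{prop:small}
Let $(X_1,X_2,X_3,\lambda)$ be a $\W$-structure with all $|X_i|\geq3$, and let $I=X_1\cup X_2\cup X_3$. Then $M_I$ has an image which refutes $[\Gamma_2]$ and has depth at most $8$, exactly three maximal points, and at most $n_8$ points.
\end{proposition}
\begin{proof}
\emph{Bounding the depth.} Let $L_i$ consist of the antichain $X_i$ and three further points, with
\[
\all<x<\few<\none\qquad(x\in X_i).
\]
Send the subset $X_i$ to $\all$, each $X_i\setminus\{x\}$ to $x$, the empty set to $\none$, and every other subset of $X_i$ to $\few$. Singletons go to $\few$, so this is a p-morphism from $(\mathcal P(X_i),\supseteq)$ onto $L_i$. Only $\varnothing$ goes to $\none$. Taking products, the poset $Q$ obtained from $L_1\times L_2\times L_3$ by removing the top is an image of $M_I$. It has depth $9$.

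Call $t\in Q$ \emph{lonely} if one coordinate $t_i$ lies in $X_i$ and the other two lie in $\{\few,\none\}$. Let $Q_0$ be the subposet of points that are not lonely. Define $\kappa\colon Q\to Q_0$ to fix $Q_0$, and to replace the coordinate $t_i\in X_i$ of a lonely point by $\few$. Since $t\leq\kappa(t)$ and $\kappa$ fixes $Q_0$, the back condition holds. Suppose $t\leq t'$. If $t$ is not lonely, then $\kappa(t)=t\leq\kappa(t')$. If $t$ is lonely, then $t'$ is lonely at the same coordinate or has all coordinates in $\{\few,\none\}$, and again $\kappa(t)\leq\kappa(t')$. So $Q_0$ is an image of $Q$.

A chain of nine points in $Q$ runs from the root to a maximal point, raising one coordinate by one level at each step. Its last point with a coordinate outside $\{\few,\none\}$ is lonely. Hence $Q_0$ has depth at most $8$.

\emph{A solution on $Q_0$.} Let $t$ have $s_i$ if $t_i\neq\none$, have $f_i$ if $t_i=\all$, and have $r$ if it is the root. For $c\in C_{ij}$, let $t$ have $p_c$ if there are $x\in X_i$ and $y\in X_j$ with $t_i\leq x$, $t_j\leq y$ and $\lambda(x,y)=c$.

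Up to the order of coordinates, the points $(\few,\none,\none)$, $(\all,\none,\none)$ and $(x,y,\none)$ belong to $Q_0$. They witness the support clauses and (B5). A point having no member of $\Phi$ determines at most one element of each $X_i$, which gives (B2) and (B3). In (B4) we have $t_i\leq x$ for some $x\in X_i$, and $t_j=\all$. If $y$ meets the demand for $x$, the required successor has $x$ at $i$, $y$ at $j$ and $\none$ at the remaining coordinate.

\emph{Bounding the size.} By recursion on depth define, for $t\in Q_0$,
\[
\tp(t):=\bigl(\{\text{variables of }\Gamma_2\text{ that }t\text{ has}\},\ \{\tp(t'):t'\in Q_0,\ t'>t\}\bigr).
\]
Let $P$ be the set of these types, with $\xi<\xi'$ if $\xi'$ belongs to the second component of $\xi$. This is a strict partial order, and $\tp$ is a p-morphism onto $P$ through which the valuation factors. So $P$ refutes $[\Gamma_2]$ and has depth at most $8$. The three maximal points of $Q_0$ have distinct types. By induction, the points whose upsets have depth at most $k$ have at most $n_k$ types. Thus $|P|\leq n_8$.
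\end{proof}

\subsection{Solution \texorpdfstring{$\Rightarrow$}{implies} tiling}

\begin{proposition}[Solutions give structures]\label{prop:twoback}
If $\Gamma_2$ has a solution on $M_I$, there is a $\W$-structure, which is finite if $I$ is.
\end{proposition}
\begin{proof}
Form a tripartite graph whose vertices of sort $i$ are the subsets of $I_i$, tagged with $i$, that do not have $f_i$. Join vertices $x,y$ of sorts $i\neq j$ if $x\cup y$ has $p_c$ for some $c\in C_{ij}$. By (B1), a union of vertices of distinct sorts has no member of $\Phi$. So $c$ is unique by (B2), and we call it $\lambda(x,y)$. By (B3) and (B1),
\begin{equation}\label{eq:close}
\text{every path on three vertices of distinct sorts closes to a legal triangle.}
\end{equation}

Let $(i,j,K)$ be a demand, and let $x$ be a vertex of sort $i$ with a neighbour $x'$. By (B5) and (B1), $I_j$ has $f_j$. So by (B4), $x\cup x'\cup I_j$ contains a set $B$ which has some $p_{c'}$ with $c'\in K$ and no member of $\Phi$. Then $y=B\cap I_j$ is a vertex. Since $B\cap I_i\subseteq x$, it is joined to $x$ with label $c'$. Thus every component with an edge meets the demands.

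By (B5) there is an edge between sorts $1$ and $2$. By the first demand and \eqref{eq:close}, its component contains a triangle. It remains to show that this component is complete tripartite. Let $H$ be a complete tripartite set of vertices containing all three sorts, and let $x$, of sort $i$, be adjacent to a member of $H$ of sort $j$. By \eqref{eq:close}, $x$ is adjacent to every member of $H$ of the third sort. By \eqref{eq:close} again, it is adjacent to every member of sort $j$. So $H\cup\{x\}$ is complete tripartite. Starting from the triangle and following paths, we can include any two vertices of the component in such a set.
\end{proof}

\subsection{Two maximal points}

Call a finite poset \emph{regular} if the following holds for every point $p$ and every set $S$ of maximal points of which $p$ sees at least one: among the successors of $p$ that see no maximal point outside $S$, there is a least one, written $p_S$. Note that $p_S$ sees exactly those members of $S$ that $p$ sees.

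Every finite image of $M_I$ is regular. Indeed, if $g$ is the p-morphism, the maximal successors of $g(A)$ are the points $g(\{a\})$ with $a\in A$. Hence $g(A)_S=g(\{a\in A:g(\{a\})\in S\})$.

\begin{lemma}[Gluing lemma]\label{lem:glue}
Let $P$ be a finite rooted regular poset with exactly three maximal points $m_1,m_2,m_3$, and let $P'$ result from identifying $m_1$ and $m_2$. Then $P$ is an image of $M_I$ if and only if $P'$ is.
\end{lemma}
\begin{proof}
The quotient map $h\colon P\to P'$ is a p-morphism, which gives one direction. Write $m=h(m_1)=h(m_2)$, and identify the other points of $P$ with their images.

Let $g\colon M_I\to P'$ be a surjective p-morphism. Partition $I$ into the nonempty sets
\[
U=\{a:g(\{a\})=m\},\qquad V=\{a:g(\{a\})=m_3\}.
\]
Call $A$ \emph{mixed} if it meets both. Write $p^-$ for $p_{\{m_1,m_2\}}$. The operation $p\mapsto p^-$ preserves order where it is defined. We claim that
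\begin{equation}\label{eq:minus}
h(g(A)^-)=g(A\cap U)\qquad\text{for mixed }A.
\end{equation}
The left side is a successor of $g(A)$ that does not see $m_3$. So it is $g(A')$ for some $A'\subseteq A\cap U$, and it lies above the right side. Conversely, the right side is $h(p)$ for some $p\geq g(A)$ that does not see $m_3$, and then $g(A)^-\leq p$.

Define $\tilde g\colon M_I\to P$ by
\[
\tilde g(A)=\begin{cases}g(A)&\text{if $A$ meets $V$,}\\ g(A\cup V)^-&\text{if }A\subseteq U.\end{cases}
\]
By \eqref{eq:minus}, $h\circ\tilde g=g$. For mixed $A$, the points $g(A\cup V)^-\leq g(A)^-$ have the same image under $h$, by \eqref{eq:minus}. As $h$ is injective on chains, they coincide. Hence $\tilde g(A)\leq g(A)^-=\tilde g(A\cap U)$. The map $\tilde g$ clearly preserves order among the sets meeting $V$, and among the subsets of $U$. By the last inequality it preserves order everywhere.

For the back condition let $\tilde g(A)\leq p$. If $p\notin\{m_1,m_2\}$, use the back condition for $g$ and $h^{-1}(p)=\{p\}$. Otherwise, $g(A\cup V)=\tilde g(A\cup V)$ sees both $p$ and $m_3$ in $P$. By regularity it has a successor $p'$ whose maximal successors are exactly $p$ and $m_3$. Choose $A'\subseteq A\cup V$ with $g(A')=p'$. This set is mixed, so there is $a\in A'\cap U\subseteq A$. The point $\tilde g(\{a\})$ lies in $\{m_1,m_2\}$ and above $p'$, so it equals $p$.

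Finally, $\tilde g(I)$ is the root of $P$, so $\tilde g$ is onto.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:frames}]
List, up to isomorphism, the rooted regular posets $P$ that refute $[\Gamma_2]$ and have at most $n_8$ points, depth at most $8$ and exactly three maximal points. Let $\mathcal F_\W$ consist of all posets $P'$ obtained from these by identifying two maximal points. This set is computable from $\W$.

If $\W$ tiles the plane, then by Lemma \ref{lem:grid} and Proposition \ref{prop:small} some listed $P$ is an image of some $M_I$, and so is $P'$. For a periodic tiling, $I$ is finite.

Conversely, let $P'\in\mathcal F_\W$ be an image of $M_I$. By Lemma \ref{lem:glue} so is $P$, and therefore $M_I$ refutes $[\Gamma_2]$. By Proposition \ref{prop:twoback} and Lemma \ref{lem:grid}, $\W$ tiles the plane, periodically if $I$ is finite. Proposition \ref{prop:yankov} and Theorem \ref{thm:tiling} finish the proof.
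\end{proof}

\section{Undecidability of the generalized Medvedev logics}\label{sec:general}

Fix $F$ as in Theorem \ref{thm:general}, and let $m$ be the number of its coatoms. A constant tuple of coatoms generates a copy of $M_{\{1,\dots,n\}}$ in $F^{n-}$, so $\TLP_F\subseteq\ML$.

The new difficulty is that two maximal points of $F^{n-}$ can use the same coordinate. There need then be no point that behaves like their union. We overcome this by keeping many copies of each element.

Let $\Sigma=\{1,2,3\}\times\{1,\dots,4m+2\}$, and call $i$ the \emph{kind} of the sort $(i,\nu)$. For distinct sorts $\alpha,\beta$ of kinds $i,j$, put $C_{\alpha\beta}=C_{ij}$ if $i\neq j$, and $C_{\alpha\beta}=\{\mathsf{twin},\mathsf{other}\}$ if $i=j$. Call $(\alpha,\beta,K)$ a \emph{request} if $(i,j,K)$ is a demand, or if $i=j$ and $K=\{\mathsf{twin}\}$.

For distinct sorts $\alpha,\beta,\gamma$, a choice of labels $c\in C_{\alpha\beta}$, $c'\in C_{\alpha\gamma}$, $c''\in C_{\beta\gamma}$ is \emph{forbidden} in two cases:
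\begin{itemize}
\item the three kinds are distinct, and the labels do not form a legal triangle;
\item $\alpha,\beta$ have the same kind, $\gamma$ has another, $c=\mathsf{twin}$ and $c'\neq c''$.
\end{itemize}

\begin{definition}[The clauses $\Gamma_3$]
Take variables $b_\alpha$, $f_\alpha$, and $p^{\alpha\beta}_c=p^{\beta\alpha}_c$ for $\alpha\neq\beta$ and $c\in C_{\alpha\beta}$. The set $\Gamma_3$ contains the sort clauses and the following.
\begin{enumerate}[label=(C\arabic*)]
\item $b_\alpha$ and $f_\alpha$ are supported on $\{\alpha\}$; \ $s_\alpha\Rightarrow s_\alpha\setminus\{b_\alpha\}$; \ and $r\Rightarrow f_\alpha$.
\item $p^{\alpha\beta}_c\Rightarrow s_\alpha$; \ $s_\alpha,s_\beta\Rightarrow(p^{\alpha\beta}_c)_c$; \ and $p^{\alpha\beta}_c,p^{\alpha\beta}_{c'}\Rightarrow b_\alpha,b_\beta$ for $c\neq c'$.
\item $p^{\alpha\beta}_c,p^{\alpha\gamma}_{c'},p^{\beta\gamma}_{c''}\Rightarrow b_\alpha,b_\beta,b_\gamma$ for each forbidden choice.
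\item $s_\alpha,f_\beta\Rightarrow(p^{\alpha\beta}_c\setminus\{b_\alpha,b_\beta\})_{c\in K}$ for each request $(\alpha,\beta,K)$.
\end{enumerate}
\end{definition}

\begin{proposition}[Structures give solutions]\label{prop:threeforward}
If there is a finite $\W$-structure, then $[\Gamma_3]\notin\ML$.
\end{proposition}
\begin{proof}
Let $I$ be the union of the sets $I_{(i,\nu)}=X_i\times\{\nu\}$. Label a pair $(x,\nu),(y,\mu)$ of distinct sorts by $\lambda(x,y)$ if their kinds differ. If the kinds agree, label it $\mathsf{twin}$ when $x=y$ and $\mathsf{other}$ when $x\neq y$. Let $A$ have $s_\alpha$, $b_\alpha$ or $f_\alpha$ if it contains, respectively, at least one, at least two, or all elements of $I_\alpha$. Let it have $p^{\alpha\beta}_c$ if it contains a pair of sorts $\alpha,\beta$ with label $c$, and $r$ if $A=I$. No triple carries a forbidden choice, and every request is met. So this is a solution on $M_I$.
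\end{proof}

\begin{proposition}[Solutions give structures]\label{prop:threeback}
If $[\Gamma_3]\notin\TLP_F$, then there is a finite $\W$-structure.
\end{proposition}
\begin{proof}
Take a solution on a principal upset of $F^{n-}$, and call the maximal points of this upset \emph{vertices}. A point \emph{occupies} the coordinates at which it differs from the top of $F$. Each vertex occupies one coordinate, and each coordinate is occupied by at most $m$ vertices. Call two points \emph{independent} if they occupy disjoint sets of coordinates. Independent points $x,y$ have a coordinatewise meet $x\wedge y$ in the upset. It sees exactly the vertices seen by $x$ or by $y$.

\emph{Labels of independent pairs.} By (C1), a vertex of sort $\alpha$ does not have $b_\alpha$. Consider a meet of pairwise independent vertices of distinct sorts. Its successors are the meets of nonempty subsets of these vertices. So by Lemma \ref{lem:sorts}(ii) it has no $b_\alpha$ at all. By (C2), for independent vertices $x,y$ of sorts $\alpha\neq\beta$, the point $x\wedge y$ has $p^{\alpha\beta}_c$ for exactly one $c$, which we call $\lambda(x,y)$. By (C3), three pairwise independent vertices never carry a forbidden choice.

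\emph{Requests.} By (C1), for each sort $\beta$ we can fix a point $t_\beta$ that has $f_\beta$ and sees only vertices of sort $\beta$. Every coordinate occupied by $t_\beta$ is occupied by such a vertex. Hence a vertex $x$, of sort $\alpha$ say, is independent of $t_\beta$ for all but at most $m$ sorts $\beta$.

Let $x$ be independent of $t_\beta$, and let $(\alpha,\beta,K)$ be a request. By (C4), $x\wedge t_\beta$ has a successor $t$ having some $p^{\alpha\beta}_c$ with $c\in K$, and neither $b_\alpha$ nor $b_\beta$. By (C2), $t$ sees $x$ and a vertex $y\geq t_\beta$. Then $x,y$ are independent and $t\leq x\wedge y$, so (C2) gives $\lambda(x,y)=c\in K$. In particular, every vertex has an independent witness for each demand on its kind.

Call $x'$ a \emph{twin} of $x$ if $\lambda(x,x')$ is defined and equals $\mathsf{twin}$. We have shown that every vertex has at least $(4m+1)-m=3m+1$ twins. Therefore it has a twin independent of any three given vertices.

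\emph{Labels of all pairs.} Let $X_i$ be the set of vertices of kind $i$, and let $x,y$ have different kinds. Consider twins $x'$ of $x$ independent of $y$, and twins $y'$ of $y$ independent of $x$. If $x',y'$ are also independent of each other, the absence of forbidden choices gives
\[
\lambda(x,y')=\lambda(x',y')=\lambda(x',y).
\]
Any two choices of $y'$ admit a common such $x'$, and every $x'$ admits such a $y'$. So all the values $\lambda(x,y')$ and $\lambda(x',y)$ coincide. Call this value $\lambda^*(x,y)$. If $x,y$ are independent, then $\lambda(x,y')=\lambda(x,y)$. Thus $\lambda^*$ agrees with $\lambda$ on independent pairs, and it meets the demands.

Finally, let $(x,y,z)\in X_1\times X_2\times X_3$. Choose a twin $y'$ of $y$ independent of $x$, and a twin $z'$ of $z$ independent of $x,y,y'$. Then
\[
\lambda^*(x,y)=\lambda(x,y'),\qquad\lambda^*(x,z)=\lambda(x,z'),\qquad\lambda^*(y,z)=\lambda(y,z')=\lambda(y',z').
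\]
As $x,y',z'$ are pairwise independent, this triangle is legal. So $(X_1,X_2,X_3,\lambda^*)$ is a finite $\W$-structure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $\TLP_F\subseteq L\subseteq\ML$. By Propositions \ref{prop:threeforward} and \ref{prop:threeback} and Lemma \ref{lem:grid}, $[\Gamma_3]\notin L$ exactly when $\W$ tiles the plane periodically. So $L$ is $\Pi^0_1$-hard. The logic $\TLP_F$ is co-r.e., because one can search the posets $F^{n-}$ for a countermodel.
\end{proof}

\section{Discussion and open problems}\label{sec:open}

The numbers of disjunctions and negations in Theorem \ref{thm:one}, and of maximal points in Theorem \ref{thm:frames}, are the least possible. We have not shown this for the depth.

\begin{problem}[Least depth]
What is the least $d$ for which the finite $\ML$-frames of depth at most $d$ form an undecidable set?
\end{problem}

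The set of finite rooted $\ML$-frames is r.e., so Theorem \ref{thm:frames} makes it Turing equivalent to the halting problem. Since the reduction produces a finite list of posets, it does not give many-one completeness.

The proofs in Sections \ref{sec:one} and \ref{sec:frames} use the fact that $M_I$ splits as a product along any partition of its maximal points. This can fail for $F^{n-}$.

\begin{problem}[Fragments of the generalized logics]
Is every $\TLP_F$ undecidable on formulas with one disjunction? Is every $\TLP_F$ undecidable on Yankov formulas?
\end{problem}

\section{Methodology and context}\label{sec:method}

The use of periodic tilings for $\ML$ is due to \cite{AK,Paw}, and that of ordinary tilings for $\sko$ to \cite{AK}. Several devices in Section \ref{sec:one} appear in Pawlowski's proof \cite{Paw}: roles expressed by the failure of variables, requirements on unions, keys, the screening of roles by the sorts they contain, and sets described by what they omit. The additional step here is Lemmas \ref{lem:isolation} and \ref{lem:rules}, which let one disjunction carry all the requirements.

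The variables $b_\alpha$ and $f_\alpha$ of Section \ref{sec:general} play the part of the simplex and cut points of \cite{AK}. The three-fold product in Section \ref{sec:frames} was suggested by the undecidability of the finite frame problem for three-dimensional modal logics, due to Hirsch, Hodkinson and Kurucz \cite{HHK}. The count of types there is the usual argument for local tabularity in bounded depth \cite{Seg}.

This paper was produced by an AI system. The proofs have not been checked in a proof assistant.

\end{document}
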